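\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=1in,bottom=0.9in,left=0.7in,right=0.7in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Singular isoperimetric sets under positive Ricci curvature]{Singular isoperimetric sets under positive Ricci curvature in every dimension $n\ge 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
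\subjclass{Primary: 49Q20, 53C21. Secondary: 49Q05, 53C23.}
\keywords{Isoperimetric problem, singular set, positive Ricci curvature, Simons cone.}

\begin{document}

\begin{abstract}
We show that positive Ricci curvature does not reduce the singular set of isoperimetric boundaries. For every $n\ge8$ and every closed set $K\subset\Sp^{n-8}$, we construct a smooth complete $n$-manifold with positive Ricci curvature and Euclidean volume growth in which, for some volume, the isoperimetric set is unique and its boundary is singular exactly along a copy of $K$. Both the threshold $8$ and the dimension $n-8$ are optimal.

We obtain the same conclusion for metrics of positive Ricci curvature on $\Sp^n$, at half of the total volume. For these metrics the min--max minimal hypersurface has singular set $K$ as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{isoperimetric set} in a Riemannian manifold $(M^n,g)$ is a set of least perimeter among those with the same volume. The first two questions about such sets are whether they exist and what they look like. Under a lower bound on the Ricci curvature, the first question has a general framework. Antonelli, Nardulli and Pozzetta \cite{ANP} proved that, in noncollapsed spaces, a minimizing sequence splits into finitely many isoperimetric sets lying in the space or in its limits at infinity. They also proved that limits of isoperimetric sets along sequences of such spaces are isoperimetric. This led to the sharp concavity of the isoperimetric profile \cite{APPS} and to several existence theorems; see the surveys \cite{Ant,Poz}.

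This paper concerns the second question. In any smooth manifold, the boundary of an isoperimetric set is a smooth hypersurface outside a closed \emph{singular set}. That set is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise \cite{GMT,Mor}. There are reasons to hope for more when $\Ric>0$. An isoperimetric boundary has Morse index at most one, and positive Ricci curvature already makes the constant variation unstable. Sternberg and Zumbrun conjectured such an improvement in the analogous setting of convex Euclidean domains \cite{SZ}; see also \cite{Jer}.

We prove that positive Ricci curvature gives no improvement, in any dimension where singularities can occur. Below, $\mathbf C=\{(y,z)\in\R^4\times\R^4:|y|=|z|\}$ is the Simons cone, and sets are identified up to null sets.

\begin{theorem}[Noncompact manifolds]\label{thm:open}
Let $n\ge8$ and let $K\subset\Sp^{n-8}$ be closed. There exist a smooth complete metric $g$ on $M=\R^4\times\Sp^{n-4}$, a smooth embedding $\iota:\Sp^{n-8}\to M$, and a volume $V>0$ with the following properties.
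\begin{itemize}
\item $\Ric_g>0$, $(M,g)$ has Euclidean volume growth, and isoperimetric sets exist for every volume.
\item There is exactly one isoperimetric set $E$ of volume $V$.
\item The singular set of $\partial E$ is $\iota(K)$. At each of its points the tangent cone is $\mathbf C\times\R^{n-8}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Spheres]\label{thm:closed}
Let $n$ and $K$ be as above. There exist a smooth metric $g$ on $\Sp^n$ with $\Ric_g>0$, a smooth embedding $\iota:\Sp^{n-8}\to\Sp^n$, and a set $E$ such that $E$ and its complement are the only isoperimetric sets of half the total volume. The hypersurface $\Sigma=\partial E$ is minimal, its singular set is $\iota(K)$, and its tangent cones there are $\mathbf C\times\R^{n-8}$.
\end{theorem}

In particular isolated singularities occur in dimension $8$. In dimension $n$ the singular set can have any Hausdorff dimension in $[0,n-8]$, integer or not.

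Theorem \ref{thm:closed} has a consequence for minimal hypersurfaces. By a theorem of Zhou \cite{Zhou}, on a sphere with $\Ric>0$ the one-parameter Almgren--Pitts min--max hypersurface has multiplicity one, index one, and least area among closed minimal hypersurfaces with singular set of dimension at most $n-8$.

\begin{corollary}\label{cor:minmax}
Let $g$ and $\Sigma$ be as in Theorem \ref{thm:closed}. Every closed embedded minimal hypersurface $\Sigma'\neq\Sigma$ of $(\Sp^n,g)$ with finite index and with singular set of dimension at most $n-8$ has larger area than $\Sigma$. Hence the min--max hypersurface is $\Sigma$, and its singular set is $\iota(K)$.
\end{corollary}

This should be compared with the smoothness result of Chodosh, Liokumovich and Spolaor \cite{CLS} for \emph{generic} metrics of positive Ricci curvature in dimension $8$.

\medskip
Let us describe the mechanism when $n=8$. The link of $\mathbf C$ is the middle orbit $\Sp^3\times\Sp^3$ of $\Sp^7$. We deform the round $\Sp^7$ almost into the spherical suspension of a small $\Sp^3\times\Sp^3$. Along the deformation $\Ric\ge6$, and the cone over the middle orbit stays strictly area minimizing. Running the deformation slowly through the scales gives a smooth metric with $\Ric>0$ and a hypersurface in it. At small scales the hypersurface is the Simons cone. At large scales it is close to the totally geodesic slice $\{0\}\times C(\Sp^3\times\Sp^3)$ of $\R\times C(\Sp^3\times\Sp^3)$. Such a slice can be part of a cross-section of a long singular cylinder with a cap, where it bounds an isoperimetric set. A calibration inequality then shows that the hypersurface is exactly isoperimetric in the smooth approximations of this space.

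Our examples have small asymptotic volume ratio, and we make no claim about sectional curvature or about convex Euclidean domains.

\medskip
We finish with the relation to earlier work. The first singular isoperimetric sets in smooth manifolds are due to Niu \cite{Niu}, in dimension $8$. Marshall-Stevens and Niu obtained higher dimensional singular sets \cite{MSN1} and went on to study nonzero mean curvature \cite{MSN2}. The examples in \cite{Niu,MSN1} start from a closed two-sided locally area minimizing hypersurface, which cannot exist when $\Ric>0$. We know of no published singular example on a smooth manifold with positive Ricci curvature. Without curvature conditions, Simon \cite{Sim} constructed stable minimal hypersurfaces with arbitrary closed singular sets, and Liu \cite{Liu} proved that they minimize area.

Several ideas are borrowed. Cones with slowly varying cross-section come from Perelman \cite{Per} and Colding--Naber \cite{CN}. Subcalibrations of cones come from Lawlor \cite{Law} and De Philippis--Paolini \cite{DPP}. Changing a metric near a submanifold with a logarithmic cutoff is a known device \cite{Wr,BH}. The idea of prescribing $K$ by opening the cone along Hardt--Simon leaves, and then correcting the metric, is Simon's \cite{Sim}.

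\medskip
\textbf{Organization.} Section \ref{sec:prel} collects known facts and proves two lemmas on subcalibrations. Section \ref{sec:link} contains the deformation of $\Sp^7$. In Section \ref{sec:constr} we build the manifolds and the hypersurfaces. In Section \ref{sec:main} we prove that they are isoperimetric, and deduce the results above.

\section{Preliminaries and auxiliary results}\label{sec:prel}

Throughout, $\ell=n-8$, and $g_k$ is the round metric of $\Sp^k$. Volume and perimeter are denoted by $|\cdot|$ and $P$. We fix a smooth nonincreasing function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$, and $|x\chi'(x)|\le2$.

\subsection{Isoperimetric sets under nonnegative Ricci curvature}

We always take the open representative of an isoperimetric set.

\begin{proposition}\label{prop:known}
Let $M^n$ be complete and connected, with $\Ric\ge0$ and $|B_1(x)|\ge v_*>0$ for all $x$.
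\begin{enumerate}
\item Let $F$ be isoperimetric, with $|F|\le|M|/2$ and $P(F)\le\Lambda_*|F|$. Then
\begin{equation}\label{eq:Lmin}
P(F)\le P(F')+\Lambda_*|F\triangle F'|\qquad\text{for every }F'.
\end{equation}
Moreover there is $c=c(n,v_*,\Lambda_*)>0$ such that, for $\varrho\le c$, one has $|F\cap B_\varrho(x)|\ge c\varrho^n$ if $x\in\overline F$, and $|B_\varrho(x)\setminus F|\ge c\varrho^n$ if $x\notin F$.
\item Suppose that $M$ is noncompact, and that at infinity its curvature tends to $0$ and its injectivity radius tends to $\infty$. Then isoperimetric sets exist for every volume, and they are indecomposable.
\end{enumerate}
\end{proposition}

Inequality \eqref{eq:Lmin} holds because the isoperimetric profile is nonnegative and concave \cite{APPS}. The density estimates follow in the usual way from \eqref{eq:Lmin} and the isoperimetric inequality for small volumes \cite[Proposition 3.20]{APP}. Item (2) is proved in \cite{MN}.

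We also use the following consequence of De Giorgi's regularity theorem \cite[Chapter 26]{Mag}. Suppose that metrics converge smoothly on an open set, and that sets satisfying \eqref{eq:Lmin} with a fixed $\Lambda_*$ converge there in $L^1_{\rm loc}$ to a set with smooth boundary. Then their boundaries converge locally as $C^1$ graphs.

\subsection{Subcalibrations}

\begin{definition}\label{def:sub}
Let $E\subset M$ be an open set whose boundary has constant mean curvature $H$ on its regular part. Let $d$ be the signed distance from $\partial E$, negative in $E$. A \emph{$c$-subcalibration with weight $\rho$} on an open subset of $M$ is a vector field $X$ such that, almost everywhere,
\[
|X|\le1,\qquad |X-\nabla d|\le\frac{|d|}{c\rho},\qquad \sgn(d)\,(\dv X-H)\ge c\,\frac{|d|}{\rho^2}.
\]
We require $X$ to be locally Lipschitz off a submanifold of codimension $8$, with locally integrable divergence.
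\end{definition}

We write points of $\R^8\times\Sp^\ell$ as $(x,w)$, with $x=(y,z)\in\R^4\times\R^4$, and we set
\[
r=|x|,\qquad |y|=r\sin\tau,\quad |z|=r\cos\tau,\qquad \xi=\tau-\tfrac\pi4,\qquad \zeta=\sin2\tau=\cos2\xi .
\]
Given a weight $\rho>0$, a tensor $Q$ is \emph{$\eps$-small in $C^k_\rho$} if $\rho^i|\nabla^iQ|\le\eps$ for $0\le i\le k$.

Subcalibrations will be obtained by perturbing explicit models. A \emph{$c$-model} on an open subset of $\R^8\times\Sp^\ell$ consists of a product metric $g^0$, functions $\rho>0$ and $s$, and a field $X^0$ tangent to the $\R^8$ factor, locally Lipschitz off $\{r=0\}$. On the set $\mathcal T=\{|s|<c\rho\}$ we require the following: $|\nabla_xs|\ge c$; the slices $\{s=0,\ w=\mathrm{const}\}$ are minimal; and $g^0,\rho,s$ are bounded in $C^3$ by $1/c$ in suitable coordinates around each point, after rescaling by the value of $\rho^{-1}$ there. Finally, with $\nu^0=\nabla_xs/|\nabla_xs|$, we require
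\begin{equation}\label{eq:model}
|X^0|^2\le1-c\frac{s^2}{\rho^2},\qquad c\frac{|s|}{\rho^2}\le\sgn(s)\dv X^0\le\frac1{c\rho},\qquad\text{and}\qquad |X^0-\nu^0|\le\frac{|s|}{c\rho}\ \text{ on }\mathcal T .
\end{equation}

\begin{lemma}[Perturbation of a model]\label{lem:perturb}
There are $\eps,C>0$, depending only on $c$ and $n$, with the following property. Consider a $c$-model and a metric $g$ for which $\{s=0\}$ has constant mean curvature $H$. Assume that $|g-g^0|\le\eps$ and $\rho|H|\le\eps$ everywhere, and that $g-g^0$ and $\nabla_ws$ are $\eps$-small in $C^2_\rho$ on $\mathcal T$. Let $\nu=\nabla^gs/|\nabla^gs|_g$. Then there is a field $X$ with
\[
|X|_g\le1,\qquad \frac{c|s|}{2\rho^2}\le\sgn(s)(\dv_gX-H)\le\frac C\rho,\qquad\text{and}\qquad|X-\nu|\le C\frac{|s|}\rho\ \text{ on }\mathcal T.
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\chi(4|s|/c\rho)$ and $J=d{\rm vol}_{g^0}/d{\rm vol}_g$. Set
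\[
Y=X^0-\vartheta\nu^0,\qquad X=\vartheta\nu+JY.
\]
The bound on $X-\nu$ is immediate. Next,
\[
\dv_gX-H=J\dv_{g^0}X^0+\big[\dv_g(\vartheta\nu)-H-J\dv_{g^0}(\vartheta\nu^0)\big].
\]
The bracket vanishes on $\{s=0\}$. It is $O(\eps/\rho)$ everywhere, and its gradient is $O(\eps/\rho^2)$ on $\mathcal T$. So it is $O(\eps|s|/\rho^2)$, which gives the bounds on the divergence.

Where $\vartheta\ne1$ we have $|X|_g\le|X^0|+O(\eps)\le1$. Where $\vartheta=1$, \eqref{eq:model} gives $2g^0(\nu^0,Y)\le-cs^2/\rho^2-|Y|^2$. Since $Y$ is tangent to the $\R^8$ factor, $g(\nu,Y)=ds(Y)/|ds|_g=(1+O(\eps))\,g^0(\nu^0,Y)$. Therefore
\[
|X|_g^2\le1-(1-C\eps)\big(cs^2/\rho^2+|Y|^2\big)+(1+C\eps)|Y|^2\le1,
\]
because $|Y|\le|s|/c\rho$.
\end{proof}

We apply this lemma on sets $\{r<R\}$ on which $|s|$ is comparable to the distance from $\{s=0\}$. Then $\nu=\nabla d+O(|d|/\rho)$ on $\mathcal T$. Hence $X$ is a $c'$-subcalibration on $\{r<R/4\}$, with $c'$ depending only on $c$, $n$ and the comparability constant.

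\subsection{The Hardt--Simon foliation}

We recall the following facts from \cite{BDG,HS}; see also \cite{Sim}. There is a smooth radial function $U:\R^4\to(0,\infty)$ such that $\{|y|=U(z)\}$ is minimal in $\R^8$. Its radial derivative is positive off the origin, $U-z\cdot\nabla U>0$, and
\begin{equation}\label{eq:HS}
U(z)=|z|+c_1|z|^{-2}+O(|z|^{-2-c_2})\quad\text{as }|z|\to\infty,\qquad c_1,c_2>0 .
\end{equation}
The expansion can be differentiated. The graphs of $U_\lambda=\lambda U(\cdot/\lambda)$, $\lambda>0$, foliate $\{|y|>|z|\}$. We set $U_0(z)=|z|$.

\begin{lemma}\label{lem:HS}
For $\lambda\ge0$ let $\rho=(r^2+\lambda^2)^{1/2}$ and $s=|y|-U_\lambda(z)$. There are fields $X_\lambda$ on $\R^8\setminus\{0\}$, of class $C^1$ in $(x,\lambda)$, that satisfy \eqref{eq:model} for the Euclidean metric with $c$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the function that equals $\mu^3$ on the graph of $U_\mu$ and is odd under $y\leftrightarrow z$. Then $\Lambda=r^3G(\xi)$, with $G'>0$ for $|\xi|<\pi/4$. By \eqref{eq:HS}, both $G$ and $G/G'$ are $C^1$ near $0$, and $(G/G')'(0)=1$. So the unit normal $\mathbf n=\nabla\Lambda/|\nabla\Lambda|$ of the foliation is $C^1$ off the origin, and $\dv\mathbf n=0$.

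Let $x^\top=x-(x\cdot\mathbf n)\mathbf n$. Then $\dv x^\top=8-\mathbf n\cdot\nabla(x\cdot\mathbf n)$ is a continuous function of $\xi$. It equals $5$ at $\xi=0$ and $7$ at $\xi=\pm\pi/4$. At all other values of $\xi$, the function $x^\top\cdot\nabla\xi=-(x\cdot\mathbf n)\,\mathbf n\cdot\nabla\xi$ has the sign of $-\xi$. Hence there is a smooth function $k(\xi)$, constant near these three values, with $\dv x^\top+x^\top\cdot\nabla k\ge9/2$.

Put $\sigma=(\Lambda-\lambda^3)/\rho^3$. By homogeneity $\sigma$ is comparable to $s/\rho$. Let $Y=\sigma\rho^{-1}e^kx^\top$. Since $x^\top\cdot\nabla\Lambda=0$ and $x^\top\cdot\nabla\rho^{-4}\ge-4\rho^{-4}$, we get
\[
\sgn(\sigma)\dv Y\ge\frac{e^k|\sigma|}{2\rho}.
\]
Also $Y\perp\mathbf n$ and $|Y|\le C|\sigma|$. So $X_\lambda=(1-\eps^{3/2}\sigma^2)(\mathbf n+\eps Y)$ satisfies \eqref{eq:model} for a small fixed $\eps$.
\end{proof}

\section{Deformation of the round sphere into a suspension}\label{sec:link}

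We consider metrics on $\Sp^7$ of the form
\begin{equation}\label{eq:ansatz}
h=\frac{d\tau^2}{v}+m^2\big(a^2g_3+b^2g_3\big),\qquad ab=\frac\zeta2,\qquad \log\frac ab=\int_{\pi/4}^\tau\frac{2q}{\zeta}\,d\tau .
\end{equation}
Here $m\in(0,1]$ is a constant, while $v>0$ and $q\in[0,1]$ are functions of $\zeta$. These metrics are invariant under $O(4)\times O(4)$ and under $y\leftrightarrow z$. The round metric corresponds to $m=v=q=1$.

Let $v_\infty=\zeta/(1+\zeta)$. If $q=0$ and $v=v_\infty$, the substitution $\zeta=\cos^2\theta$, with $\sgn\theta=\sgn\xi$, turns \eqref{eq:ansatz} into the spherical suspension
\begin{equation}\label{eq:susp}
h^0=d\theta^2+\cos^2\theta\,g_*,\qquad g_*=\tfrac12m^2(g_3+g_3).
\end{equation}

\begin{proposition}\label{prop:path}
Let $0<\delta_0\le1/200$. For each $\delta\in(0,\delta_0]$ there is a smooth path $h^\delta_\sigma$, $\sigma\in[0,1]$, of smooth metrics of the form \eqref{eq:ansatz} with the following properties.
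\begin{enumerate}
\item The path starts at $g_7$. Along it $\Ric\ge6$, and the total volume is nonincreasing.
\item One has $v\ge v_\infty$ everywhere, and $v\le1$ on $\{\zeta\ge\delta_0\}$. On $\{\zeta\ge1/2\}$ all the $h^\delta_\sigma$ lie in a compact set of smooth metrics.
\item As $\delta\to0$, the endpoint $h^\delta:=h^\delta_1$ converges locally smoothly on $\{\zeta>0\}$ to a suspension \eqref{eq:susp} with $\Ric_{g_*}\ge5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Primes denote derivatives in $\tau$. By symmetry we work on $\tau\le\pi/4$. Let $k_\pm=(\cos2\tau\pm q)/\zeta$, so that $a'/a=k_+$ and $b'/b=k_-$. The formulas for doubly warped products give the Ricci eigenvalues
\begin{align}
\Ric_\tau&=6\Big[v\Big(1+\frac{1-q^2}{\zeta^2}\Big)-\frac{1-\zeta^2}{\zeta}\,\partial_\zeta v\Big],\label{eq:R0}\\
\Ric_a&=\frac2{m^2a^2}-v\,(k_+'+3k_+^2+3k_+k_-)-\frac{v'k_+}2,\label{eq:R1}
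\end{align}
and $\Ric_b$ is obtained by exchanging $(a,k_+)$ with $(b,k_-)$. Suppose that $q=1$ on $\{\zeta\le\delta\}$. On that set $a=a_0\sin\tau$ and $b=a_0^{-1}\cos\tau$, with $1\le a_0^2\le2/\delta$, and
\begin{equation}\label{eq:Rcap}
\Ric_a=6v-\frac{v'\cot\tau}2+2\,\frac{(ma_0)^{-2}-v}{\sin^2\tau},\qquad
\Ric_b=6v+\frac{v'\tan\tau}2+2\,\frac{a_0^2m^{-2}-v}{\cos^2\tau}.
\end{equation}
The metric is smooth if $v$ is smooth and even at $\zeta=0$, with $v(0)=(ma_0)^{-2}$.

\emph{Step 1: the profiles.} Fix a smooth function $f$ with $f(x)=100-x^2$ on $[0,4]$, $f(x)=x$ for $x\ge5$, and $f(x)/x$ nonincreasing. Set
\[
q_\delta=\chi(\zeta/\delta),\qquad v_\delta=\frac{\delta f(\zeta/\delta)}{1+\zeta\,(1-\chi(\zeta/2\delta))}.
\]
Then $v_\infty\le v_\delta\le1$. On $[0,4\delta]$ we have $-\partial_\zeta v_\delta\ge\zeta/\delta$. On $[4\delta,1]$ we have $q_\delta=0$, and $v_\delta/v_\infty\ge1$ is nonincreasing. Since \eqref{eq:R0} equals $6$ for the pair $(0,v_\infty)$, it is at least $6$ for the pair $(q_\delta,v_\delta)$. It is also at least $6$ whenever $v=1$.

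Now consider the following path of pairs $(q,\bar v)$. With $\delta=\delta_0$, move linearly from $(1,1)$ to $(q_{\delta},1)$, and then linearly to $(q_{\delta},v_{\delta})$. After that, let $\delta$ decrease. For each pair on this path, define
\[
v=\bar v+\Gamma\chi(2\zeta/\delta),\qquad \Gamma=(ma_0)^{-2}-\bar v(0).
\]
Below, constants may depend on $\delta_0$ but not on the point of the path. We have $\bar v(0)\le C\delta$, so $\Gamma\ge0$ for all small $m$. The resulting metric is smooth.

\emph{Step 2: curvature.} We claim that $\Ric\ge6$ along the whole path when $m$ is small, and for every $m\le1$ at the initial pair $(1,1)$.

The expression \eqref{eq:R0} is linear in $v$, and the added term is nonnegative and nonincreasing. So $\Ric_\tau\ge6$.

On $\{\zeta\ge\delta\}$ we have $a^2+b^2+v\le C\zeta$, $|v'|\le C$, $|k_\pm|\le2/\zeta$ and $|k_\pm'|\le C/\zeta^2$. Hence $\Ric_a$ and $\Ric_b$ are at least $(c\,m^{-2}-C)/\zeta$, which is at least $6$ for small $m$. For the pair $(1,1)$, \eqref{eq:Rcap} holds everywhere with $a_0=1$ and gives the same bound for all $m\le1$.

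On $\{\zeta\le\delta\}$ the function $v$ is nonincreasing. So $\Ric_a\ge6\bar v-\frac12\bar v'\cot\tau$. This is at least $6$ for $\bar v=1$ and for $\bar v=v_\delta$, hence for their convex combinations. Since $|v'|\tan\tau\le\zeta|\partial_\zeta v|$, we also have
\[
\Ric_b\ge4v+2m^{-2}-\Gamma-\tfrac12\zeta|\partial_\zeta\bar v|\ge4\bar v+\bar v(0)+m^{-2}-\tfrac12\zeta|\partial_\zeta\bar v| .
\]
This is at least $6$ if $\bar v=1$, and at least $m^{-2}-\delta$ in general. The claim follows.

\emph{Step 3: volume.} The volume is a constant multiple of $m^6\int\zeta^3v^{-1/2}d\tau$. It has positive derivative in $m$, and it is comparable to $m^6$ uniformly along the path. Start from the round metric and decrease $m$ to a small value, keeping the pair $(1,1)$. Then follow the path of Step 1, choosing $m$ so that the volume stays constant. The parameter $m$ remains small and bounded away from $0$. It converges as $\delta\to0$, by dominated convergence. Reparametrizing the path to be stationary near its corners gives the result.
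\end{proof}

The area of the orbits in \eqref{eq:ansatz} is always proportional to $\zeta^3$. For this reason a single formula subcalibrates the cone over the middle orbit along the whole deformation.

\begin{lemma}\label{lem:cone}
There are $\delta_0,c>0$ and functions $X_e,X_r$ of $\xi$ with the following property. For every $h=h^\delta_\sigma$, the field $X^0=X_e\,e+X_r\,\partial_r$ satisfies \eqref{eq:model} on the cone $dr^2+r^2h$, with $\rho=r$ and $s=r\xi$. Here $e$ is the unit vector in the direction of $\partial_\tau$.
\end{lemma}

\begin{proof}
Take $X_e=\zeta^3(1-\chi(\zeta/\delta_0))$ and $X_r=(\tfrac{12}7\zeta+\eps_0)\sin2\xi$. We have
\[
1-\zeta^6-\tfrac{144}{49}\zeta^2\sin^22\xi=\sin^22\xi\,\big[(1-\zeta^2)^2+\tfrac3{49}\zeta^2\big].
\]
So $|X^0|^2\le1-c\,\xi^2$ for a small fixed $\eps_0>0$. Next,
\[
r\dv X^0=\sqrt v\,\zeta^{-3}(\zeta^3X_e)'+7X_r,
\]
which is odd in $\xi$. For $\xi>0$ we have $(\zeta^3X_e)'\le0$, and $v\le1$ on the support of $X_e$. Therefore
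\[
r\dv X^0\ge\sin2\xi\,\big(12\zeta-12\zeta^2+7\eps_0-C\delta_0^2\big)\ge c\,\xi
\]
if $\delta_0$ is small. The remaining bounds in \eqref{eq:model} are clear.
\end{proof}

From now on $\delta_0$, the paths $h^\delta_\sigma$, and the metric $g_*$ are fixed.

\section{Singular hypersurfaces of constant mean curvature}\label{sec:constr}

Let $W$ be the regular part of the spherical join of $(\Sp^3\times\Sp^3,g_*)$ and $\Sp^\ell$. Its metric is
\[
g_W=d\alpha^2+\sin^2\alpha\,g_*+\cos^2\alpha\,g_\ell,\qquad 0<\alpha\le\pi/2 .
\]
Let $A$ be the volume of $W$. Given $D\ge10$, we treat together the \emph{open case}, in which $t\in(-D,\infty)$, and the \emph{closed case}, in which $t\in(-D,D)$.

Fix a smooth concave function $\varphi_0(t)$ that equals $\sin(t+D)$ near $-D$ and has $\varphi_0''<0$ on $(-D,-D+2)$. In the open case we require $\varphi_0=1$ for $t\ge-D+2$. In the closed case we require that $\varphi_0$ is even and equals $1$ for $|t|\le D-2$. Let $M_\infty$ be the product of the $t$-interval with $W$, with the incomplete metric
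\[
g_\infty=dt^2+\varphi_0(t)^2g_W .
\]

\begin{proposition}\label{prop:constr}
Let $K\subset\Sp^\ell$ be closed. There are constants $c,R>0$, complete manifolds $(M_j,g_j)$ and open sets $E_j\subset M_j$ with the following properties.
\begin{enumerate}
\item[(a)] $M_j$ is diffeomorphic to $\R^4\times\Sp^{n-4}$ in the open case and to $\Sp^n$ in the closed case, and $\Ric_{g_j}>0$. It contains $M_\infty$ as an open set of full measure, on which $g_j\to g_\infty$ locally smoothly. On each set $\{t\le t_0\}$, the $g_j$-diameter and the density $d{\rm vol}_{g_j}/d{\rm vol}_{g_\infty}$ are bounded uniformly in $j$.
\item[(b)] In the open case, $g_j=dt^2+\varphi_j(t)^2\gamma_j$ for $t\ge6$. Here $\varphi_j\ge1$ and $\varphi_j'=\eta_j(1+\varphi_j^{4-2n})^{1/2}$, with $0<\eta_j\to0$. The $\gamma_j$ are smooth metrics with $\Ric>0$ on a closed manifold. Their diameter is at most $4$ and their volume tends to $A$.
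\item[(c)] $M_j$ contains a copy of $\{r<R\}\subset\R^8\times\Sp^\ell$. On $M_\infty$ the corresponding functions $r$ converge locally smoothly, and their limit equals $\alpha$ on $\{t=0\}$. The singular set of $\Sigma_j=\partial E_j$ is $\{0\}\times K$, with tangent cones $\mathbf C\times\R^\ell$. Elsewhere $\Sigma_j$ has constant mean curvature $H_j\to0$.
\item[(d)] $E_j\subset\{t<1\}$, $E_j\to\{t<0\}$ locally smoothly in $M_\infty$, and $P(E_j)\to A$. In the closed case, $H_j=0$ and $|E_j|=|M_j|/2$.
\item[(e)] $E_j$ has a $c$-subcalibration on $\{r<R\}$, with a weight satisfying $r\le\rho\le r+1/j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix a small $\eta>0$ and construct one manifold. At the end we let $\eta\to0$. Until Step 6, all choices are $O(\ell+1)$-invariant, and in the closed case they are symmetric under $t\mapsto-t$. When $\ell=0$, terms involving the directions of $\Sp^\ell$ are absent.

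\medskip
\emph{Step 1: a smooth auxiliary metric.} We first work with the round $\Sp^6$ in place of $(\Sp^3\times\Sp^3,g_*)$.

In the closed case let $\varphi=\psi=\varphi_0+\eta\phi$, where $\phi\ge0$ is even, vanishes near $\pm D$, and has $\phi''<0$ on $[-D+1,D-1]$.

In the open case let $\varphi=\varphi_0+\eta\phi$ on $[-D,4]$, where $\phi\geq 0$ vanishes near $-D$, has $\phi''<0$ on $[-D+1,4]$, and has $\phi'(4)=2$. Extend $\varphi$ with $\varphi''<0$ so that $\varphi'=\eta(1+\varphi^{4-2n})^{1/2}$ on $[5,\infty)$. Let $\psi=\varphi$ outside $[-2,3]$, and $\psi=1+\eta\phi_1$ on $[-2,3]$. Here $\phi_1=\phi$ near the endpoints, $\phi_1$ is even on $[-1,1]$, and $\phi_1''<0$ on $[-2,1]$.

With $\mu=(\psi/\varphi)^{\chi(2\alpha)}$, define
\[
g_\eta=dt^2+\varphi^2\big[\mu^{-2\ell/7}(d\alpha^2+\sin^2\alpha\,g_6)+\mu^2\cos^2\alpha\,g_\ell\big].
\]
This is a smooth $O(7)\times O(\ell+1)$-invariant metric on $\R^n$ or on $\Sp^n$. The volume form of the bracket does not depend on $t$. Hence $\{t=0\}$ has constant mean curvature $H=(n-1)\varphi'(0)/\varphi(0)=O(\eta)$.

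Where $\mu=1$, strict concavity of $\varphi$ gives $\Ric_{g_\eta}>0$. For $t\in[-2,3]$ we have $\Ric(\partial_t,\partial_t)=-(n-1)\eta\phi''+O(\eta^2)$, the mixed terms are $O(\eta)$, and the tangential part is $n-2+O(\eta)$. So $\Ric_{g_\eta}>0$ everywhere. The fixed set of $O(7)$ is $S=\{\alpha=0\}$, and its induced metric is $dt^2+\psi^2g_\ell$.

On $[5,\infty)$ the quantity $(n-2)\varphi'^2+\varphi\varphi''$ is the constant $(n-2)\eta^2$. Therefore a metric $dt^2+\varphi^2\gamma$ has $\Ric>0$ there if and only if $\Ric_\gamma>(n-2)\eta^2$. All modifications below keep this form for $t\ge6$. So positivity has to be checked only on the compact set $\{t\le7\}$.

\medskip
\emph{Step 2: polar metrics near $S$.} Let $p(t)=\frac{2D}\pi\sin\frac{\pi|t|}{2D}$. In the open case we use this formula only for $t\le3$. We extend $p$ with $p''<0<p'$, so that it is a constant multiple of $\varphi$ on $[5,\infty)$.

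Let $h$ be $h^\delta$, or $h^0$, or the round metric $d\theta^2+\cos^2\theta\,g_6$ with $\zeta=\cos^2\theta$. On the set $\{r<1/2\}\cup\{\zeta<\zeta_0\}$, put $t=r\sgn\theta$ and consider
\begin{equation}\label{eq:polar}
g[h]=dr^2+p(t)^2h+\psi(t)^2\big(1-\kappa(t)\beta_h\big)^2g_\ell .
\end{equation}
In the closed case $\kappa=0$. In the open case $\kappa$ is nondecreasing, vanishes for $t\le1/2$, and equals a small constant $\kappa_0$ for $t\ge1$. The function $\beta_h$ is the invariant solution of $\Delta_h\beta_h=1$ on $\{\theta>0\}$ that vanishes, with its gradient, at $\zeta=0$. The metric \eqref{eq:polar} closes up smoothly at $t=-D$, and also at $t=D$ in the closed case.

We need bounds on $\beta_h$ that do not depend on $\delta$. The gradient $|\nabla\beta_h|$ is the volume enclosed by an orbit divided by the area of that orbit. So $|\nabla\beta_h|\le C\sqrt\zeta$, because $v\ge v_\infty$. The mean curvature of the orbits decreases away from $\zeta=0$, so its product with $|\nabla\beta_h|$ is at most $1$. For $\zeta\le1/2$ the principal curvatures of the orbits are bounded by the mean curvature, since $|k_\pm|\le2/\zeta$. Thus $|\nabla^2\beta_h|\le C$ there.

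When $\kappa=0$, the Ricci tensor of \eqref{eq:polar} is block diagonal. With derivatives taken in $r$, its blocks are
\begin{equation}\label{eq:blocks}
-7\frac{p''}p-\ell\frac{\psi''}\psi,\qquad
\frac{\Ric_h-6p'^2}{p^2}-\frac{p''}p-\ell\frac{p'\psi'}{p\psi},\qquad
(\ell-1)\frac{1-\psi'^2}{\psi^2}-\frac{\psi''}\psi-7\frac{p'\psi'}{p\psi}.
\end{equation}
All three are positive in the closed case, and for $t\le1$ in the open case. Indeed, there $p$ and $\psi$ are strictly concave in $r$, with $p'\ge0\ge\psi'$.

For $1/2\le t\le7$ in the open case, the first block is positive and the second is bounded below independently of $\eta$. The third is at least $-C\eta$. The factor $1-\kappa\beta_h$ adds $\ell\kappa\nabla^2\beta_h/p^2$ to the second block and $\kappa/p^2$ to the third. All other changes are $O(|\beta_h|+|\nabla\beta_h|)$. We choose $\kappa_0$ small, then $\eta$ small, then $\zeta_0$ small. This gives $\Ric_{g[h]}>0$ for all the metrics $h$ above.

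\medskip
\emph{Step 3: smoothing $g[h^\delta]$ at $r=0$.} By the equivariant form of Moser's theorem there are diffeomorphisms $\Theta_\sigma$ of $\Sp^7$, with $\Theta_0=\mathrm{id}$, such that the volume form of $\hat h_\sigma=\Theta_\sigma^*h^\delta_\sigma$ is a multiple of the round one. The multiple is nonincreasing in $\sigma$.

For large $T$ let $\mathsf x=4+T^{-1}\log r$ and $\sigma(r)=1-\chi(\mathsf x)$. Fix a smooth nondecreasing function $\omega$ that vanishes on $(-\infty,0]$, equals $1$ on $[3,\infty)$, and has $\omega,\omega'>0$ on $[1,2]$. For small $\eps>0$ define $\tilde p$ on $[0,1/4]$ by
\[
\tilde p(0)=0,\qquad \tilde p'=p'\,(1-\eps\,\omega(\mathsf x)).
\]
Join $\tilde p$ to $p$ on $[1/4,1/2]$ with a cutoff. This keeps $\tilde p''<0$. For $r\le1/2$ we replace $g[h^\delta]$ by
\begin{equation}\label{eq:slow}
dr^2+\tilde p^2\,\hat h_{\sigma(r)}+\psi^2g_\ell .
\end{equation}
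This metric is smooth at $r=0$. By \eqref{eq:blocks} it has $\Ric>0$ where $\mathsf x\notin[1,2]$.

For $\mathsf x\in[1,2]$ let $Q=\frac12\hat h^{-1}\partial_r\hat h=O(1/Tr)$. Here constants may depend on $\delta$. We have $\tr Q=-k(\mathsf x)/Tr$ for a smooth function $k\ge0$. Also $r\tilde p'/\tilde p\ge1/2$ and $-\tilde p''/\tilde p\ge c\eps/Tr^2$. So the metric $dr^2+\tilde p^2\hat h$ satisfies
\[
\Ric(\partial_r,\partial_r)=-7\frac{\tilde p''}{\tilde p}-(\tr Q)'-2\frac{\tilde p'}{\tilde p}\tr Q-|Q|^2\ge\frac1{r^2}\Big(\frac{c\eps}T-\frac C{T^2}\Big).
\]
Its mixed Ricci terms are $O(1/Tr^2)$. Its tangential part is at least $(c\eps-C/T)/r^2$, since $\Ric_{\hat h}\ge6$ and $1-\tilde p'^2\ge c\eps$. Hence its Ricci tensor is positive for large $T$. The function $\psi(r)$ has negative definite Hessian in this region, so \eqref{eq:slow} has $\Ric>0$ too.

We push \eqref{eq:slow} forward by $\Theta_{\sigma(r)}$, so that it matches $g[h^\delta]$ at $r=1/2$, and call the result $\tilde g$.

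\medskip
\emph{Step 4: gluing.} For round $h$, the metric $g^1=g[h]$ is smooth and $O(7)$-invariant, and its fixed set is isometric to $S$. Both fixed sets are totally geodesic, and the equivariant trivializations of their normal bundles are parallel. So the normal exponential maps identify neighborhoods of the fixed sets in such a way that $g^1-g_\eta$ vanishes to second order along $S$.

For $t\ge5$ we can instead identify $r$ with $t$, and $\pi/2-\theta$ with a constant multiple of $\alpha$. This has the same property. The two identifications therefore have the same $2$-jet along $S$, and we patch them on $5\le t\le6$. The identification is defined on a set $\{r<R_0\}$ with $R_0$ independent of $\eta$, and there it depends smoothly on $\eta\ge0$.

Let $f$ be an invariant function comparable to the distance from $S$ on $\{t\le7\}$, with $f^2$ smooth, and with $f=\sin\alpha$ for $t\ge5$. Take a cutoff $\vartheta(f)$ that equals $1$ for $f\le f_0$, vanishes for $f\ge\eps'$, and satisfies $f|\vartheta'|+f^2|\vartheta''|\le\eps'$. This is possible when $f_0\ll\eps'$. Put
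\[
\bar g=g_\eta+\vartheta(f)(g^1-g_\eta).
\]
The Ricci tensor is affine in the second derivatives of the metric. So
$\Ric_{\bar g}=\vartheta\Ric_{g^1}+(1-\vartheta)\Ric_{g_\eta}+O(\eps')$, which is positive for small $\eps'$. Moreover, on $\{r<R_0\}$,
\begin{equation}\label{eq:C2}
|\nabla^i(\bar g-g^1)|\le Cf^{2-i}\qquad(i\le2),
\end{equation}
with $C$ independent of $\eta$ and $\eps'$.

Off $S$, the metric $\bar g$ is a warped product with fiber $(\Sp^6,g_6)$. Replace this fiber by $(\Sp^3\times\Sp^3,g_*)$. Since $\Ric_{g_*}\ge5$, we obtain a metric on $M_\infty$ with $\Ric>0$. It equals $g[h^0]$ on $\{f\le f_0\}$. On the shell $\{f_0/2\le f\le f_0,\ t\le7\}$, the metric $\tilde g$ converges smoothly to $g[h^0]$ as $\delta,\eps\to0$ and $T\to\infty$. So we can glue in $\tilde g$ across $\{f_0/2\le f\le f_0\}$, with a cutoff depending on $f$, and keep $\Ric>0$. Call the resulting complete smooth manifold $(M,g)$.

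In the closed case the orbit space of $O(4)\times O(4)\times O(\ell+1)$ is a triangle. The spheres $\Sp^3$, $\Sp^3$, $\Sp^\ell$ collapse along its three sides, so $M$ is their join $\Sp^n$. In the open case one vertex is removed, so $M=\Sp^n\setminus\Sp^3=\R^4\times\Sp^{n-4}$.

We write $o(1)$ for quantities that become small when, with $\eta$ fixed, we take $\eps'$ small, then $\delta$ and $\eps$ small, then $T$ large. Let
\[
g^0=dr^2+r^2h^\delta_{\sigma(r)}+g_\ell .
\]
For large $T$, the field of Lemma \ref{lem:cone} makes $g^0$ a $c$-model with a fixed $c$. Indeed, the variation of $\sigma$ changes its divergence only by $O(|\xi|/Tr)$. By \eqref{eq:C2} and Step 3, on $\{r<R_0\}$ we have
\begin{equation}\label{eq:close}
|g-g^0|\le\eps_1,\qquad g-g^0\text{ is $\eps_1$-small in $C^2_r$ on }\{\zeta\ge1/2\},\qquad\eps_1=C(R_0+\eta)+o(1).
\end{equation}
We fix $R_0$ small enough for the next step, independently of $\eta$.

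\medskip
\emph{Step 5: a hypersurface singular along $\{0\}\times\Sp^\ell$.} We look for an invariant hypersurface $\xi=\xi(\log r)$ in $\{r\le R_0\}$ with mean curvature $H$. On the cone over a metric \eqref{eq:ansatz}, the function $\xi=0$ solves the minimal surface equation. The linearized equation is
\[
\ddot\xi+7\dot\xi+12v(1)\,\xi=0,\qquad \tfrac12\le v(1)\le1 .
\]
By \eqref{eq:close}, our equation therefore has the form
\begin{equation}\label{eq:ode}
\ddot\xi+7\dot\xi+12\xi=12(1-v(1))\,\xi+\mathcal R(\log r,\xi,\dot\xi).
\end{equation}
Here $\mathcal R(\cdot,0,0)=O(\eps_1)$, and the first derivatives of $\mathcal R$ are $O(\eps_1+|\xi|+|\dot\xi|)$.

The left side of \eqref{eq:ode} is inverted by convolution with the function $e^{-3x}-e^{-4x}$, $x\ge0$. This kernel has integral $1/12$, and its derivative has $L^1$ norm at most $1/4$. So \eqref{eq:ode} is a fixed point problem for a contraction on a fixed small ball of the norm $\max\{\sup|\xi|,\frac13\sup|\dot\xi|\}$. It has a unique solution in that ball, defined for $0<r\le R_0$. This solution and its first three derivatives are $O(\eps_1)$.

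Near $r=0$ the metric $g$ is smooth and $O(8)$-invariant, so $\mathcal R(\cdot,0,0)=O(r)$. The same contraction estimate holds with the weight $r^{-1}$. Hence $\xi$ and all its derivatives in $\log r$ are $O(r)$, with constants depending on $g$.

For the metric $g_\eta$ with fiber $g_*$, the hypersurface $\{t=0\}$ is the unique small solution of the corresponding equation. By compactness and uniqueness, our solution is $o(1)$-close to $\{t=0\}$ in $C^\infty$ on compact subsets of $\{0<r\le R_0\}$. We join the two with a cutoff on $R_0/2\le r\le R_0$. This gives a closed hypersurface $\Sigma=\partial E$. Its mean curvature is $H+\mathsf e$, where $\mathsf e=o(1)$ in $C^\infty$ is supported in that region.

Now replace $g$ by $e^{2\Omega}g$, where $\Omega=o(1)$ in $C^\infty$ is supported near the support of $\mathsf e$ and satisfies
\begin{equation}\label{eq:conf}
\Omega=0,\qquad (n-1)\,\partial_\nu\Omega=-\mathsf e\qquad\text{on }\Sigma .
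\end{equation}
The mean curvature becomes exactly $H$, and $\Ric>0$ persists. In the closed case $H=0$ and $\xi\equiv0$ by symmetry.

A diffeomorphism that shifts $\xi$ within $\{\zeta\ge1/2\}$ carries $\{\xi=0\}$ to $\Sigma$. Pulling back by it preserves \eqref{eq:close}, up to a constant factor. By Lemma \ref{lem:perturb}, $E$ has a $c$-subcalibration $X$ with weight $r$ on $\{r<R\}$, where $R=R_0/4$. The constant $c$ is independent of $\eta$.

\medskip
\emph{Step 6: prescribing the singular set.} In this step $g$ is fixed, and constants may depend on it. Near $r=0$ we have $\Sigma=\{|y|=u_0(z)\}$, where $\nabla^i(u_0-|z|)=O(|z|^{2-i})$ for all $i$.

Choose a smooth function $k\ge0$ on $\Sp^\ell$ with zero set $K$. For small $\lambda_1,\lambda_2>0$ let
\[
\lambda(w)=\lambda_1e^{-1/k(w)}+\lambda_2,\qquad \varrho=(|z|^2+\lambda^2)^{1/2}.
\]
Then $|\nabla^i\lambda|\le C_{i,\varsigma}\lambda^{1-\varsigma}$ for every $i$ and every $\varsigma>0$. Let $\cS^a$ be the class of families of smooth functions $u(z,w)$, defined for $z$ in a fixed small ball, such that
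\[
|\nabla_z^i\nabla_w^{i'}u|\le C_{i,i',\varsigma}\,\varrho^{\,a-i-\varsigma}\qquad\text{for all $i,i'\ge0$ and $\varsigma>0$,}
\]
uniformly in $\lambda_1$ and $\lambda_2$. Put $\cS^\infty=\bigcap_a\cS^a$. By \eqref{eq:HS}, $(\lambda\partial_\lambda)^{i'}\nabla^i_zU_\lambda=O(\lambda\varrho^{-i})$ for $i'\ge1$. Hence $U_{\lambda(w)}\in\cS^1$. Also $U_\lambda$ is comparable to $\varrho$, and $\nabla_zU_\lambda$ is bounded.

Let $\mathcal M(u)$ be the mean curvature of $\{|y|=u(z,w)\}$ in the metric $g$. It has the form $-a^{ij}u_{ij}+b/u$, with coefficients that are smooth functions of $(z,w,u,\nabla u)$. Freezing the coefficients at $z=0$, $u=0$, $\nabla_wu=0$, and dropping derivatives in $w$, gives the Euclidean mean curvature operator of the slices. That operator vanishes on $U_\lambda$. Let $L$ be its linearization at $U_\lambda$. Taylor's formula gives $\mathcal M(U_\lambda)\in\cS^0$ and
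\begin{equation}\label{eq:taylor}
\mathcal M(u+u')-\mathcal M(u)-Lu'\in\cS^{a-1}\qquad\text{if }u\in U_\lambda+\cS^2,\ u'\in\cS^a,\ a\ge2,
\end{equation}
as long as $u$ and $u+u'$ are comparable to $\varrho$.

\emph{Solving the linear equation.} Let $a\ge2$, and let $\mathsf f\in\cS^{a-2}$ be radial in $z$. For each $w$, let $u'$ be the smooth radial solution of $Lu'=\mathsf f$ that vanishes at $z=0$. We claim that $u'\in\cS^a$. For $\lambda=1$, the equation is a Sturm--Liouville equation in $|z|$ with weights comparable to $|z|^3\varrho^3$. It has the positive homogeneous solution $U-z\cdot\nabla U$, which is comparable to $\varrho^{-2}$. By variation of constants, $|\mathsf f|\le\varrho^{a'-2}$ implies $|u'|\le C\varrho^{a'}$, for any $a'\ge1$. By scaling this holds for every $\lambda$. Derivatives in $z$ are controlled by interior elliptic estimates. Derivatives in $w$ are controlled inductively, since $\nabla_wu'$ vanishes at $z=0$ and solves $L\nabla_wu'=\nabla_w\mathsf f-(\nabla_wL)u'$. This proves the claim.

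\emph{Solving to infinite order.} By the claim and \eqref{eq:taylor}, we find successively radial functions $u_a\in\cS^a$ such that
\[
\mathcal M(U_\lambda+u_2+\dots+u_a)-H\in\cS^{a-1}.
\]
At each stage we multiply $u_a$ by $\chi(\varrho/\varrho_a)$, which changes it by an element of $\cS^\infty$. If $\varrho_a\to0$ fast enough, the series converges, as in Borel's lemma. We obtain $u\in U_\lambda+\cS^2$, comparable to $\varrho$, with $\mathcal M(u)-H\in\cS^\infty$.

Let $\lambda_2\to0$ along a subsequence. The limit, still called $u$, satisfies the same bounds on $\{\varrho>0\}$, and now $\{\varrho=0\}=\{0\}\times K$. So $\{|y|=u\}$ is smooth off $\{0\}\times K$. At points of $\{0\}\times K$ its tangent cone is $\mathbf C\times\R^\ell$, because $\lambda$ vanishes to infinite order on $K$.

\emph{Matching with $\Sigma$.} Along a sequence $\lambda_1\to0$, the functions $u$ converge smoothly on $\{z\ne0\}$ to some $\bar u$. We use the classes $\cS^a$ with $\varrho=|z|$. We have $\bar u-u_0\in\cS^2$. If $\bar u-u_0\in\cS^a$, then \eqref{eq:taylor} gives $L(\bar u-u_0)\in\cS^{a-1}$. The radial kernel of $L$ is now spanned by $|z|^{-2}$ and $|z|^{-3}$, so $\bar u-u_0\in\cS^{a+1}$. Hence $\bar u-u_0\in\cS^\infty$.

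Take $r_0$ small and then $\lambda_1\ll r_0$. In the definition of $\Sigma$, replace $u_0$ by
\[
\hat u=u_0+\chi(|z|/r_0)(u-u_0).
\]
The error $\mathsf e=\mathcal M(\hat u)-H$ is supported in $\{|z|\le2r_0\}$ and vanishes to infinite order on $\{0\}\times K$. It satisfies $|\nabla^i\mathsf e|\le C\varrho^{5-i}$ for $i\le2$, with $C$ independent of $r_0$. With $\hat s=|y|-\hat u$, define
\[
\Omega=-\frac{\mathsf e\,\hat s}{(n-1)|\nabla\hat s|}\,\chi\big(4|\hat s|/\hat u\big).
\]
All derivatives of $\Omega$ vanish to infinite order as $\varrho\to0$, so $\Omega$ is smooth on $M$. It satisfies \eqref{eq:conf}, and its $C^2$ norm is $O(r_0^4)$. For small $r_0$ the metric $e^{2\Omega}g$ has $\Ric>0$, and the new hypersurface has mean curvature $H$ in it.

\emph{The new subcalibration.} Fix a large number $k_0$ and let $\rho=(r^2+\lambda^2)^{1/2}$. On $\{r<4k_0r_0\}$, the fields $X_{\lambda(w)}$ of Lemma \ref{lem:HS} define a $c$-model for the metric $dx^2+\psi(0)^2g_\ell$. Shift $|y|$ by $\hat u-U_\lambda$, with a cutoff, to carry $\{|y|=U_\lambda\}$ to $\{|y|=\hat u\}$. After this change of variables, all the quantities required to be small in Lemma \ref{lem:perturb} are $O(\rho^{1/2})$. So for small $r_0$ we get a $c$-subcalibration $X'$ on $\{r<k_0r_0\}$, with $c$ independent of $g$.

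On $\{20r_0<r<k_0r_0\}$ both $X$ and $X'$ are $c$-subcalibrations, after decreasing $c$. Thus $|X-X'|\le2|d|/c\rho$ there. For large $k_0$ we can pass from $X'$ to $X$ with a cutoff whose gradient is at most $c^2/4\rho$. The resulting convex combination is a $(c/2)$-subcalibration on $\{r<R\}$.

\medskip
\emph{Step 7: conclusion.} In the closed case, $E$ had half the volume before Step 6, and Step 6 changed the volumes by arbitrarily little. We restore the equality by a small conformal change supported in a ball far from $\Sigma$.

Now let $\eta_j\to0$, and for each $j$ take the other parameters small enough. The uniform bounds on diameters and volume densities hold because $m\le1$ and $v\ge v_\infty$. The same inequalities show that the volume of $\gamma_j$ tends to $A$, and that its diameter is at most $\pi+o(1)$. The area of $\Sigma_j\cap\{r<r_1\}$ is at most $Cr_1^7$, so $P(E_j)\to A$. The other assertions were proved above.
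\end{proof}

\section{The singular hypersurfaces are isoperimetric}\label{sec:main}

We first solve the problem in the limit space. The completion of $W$ is an iterated spherical suspension of $(\Sp^3\times\Sp^3,g_*)$. It is therefore a compact $\mathsf{RCD}(n-2,n-1)$ space \cite{Ket}, and its singular set has codimension $7$. Hence $W$ supports a Poincar\'e inequality and the isoperimetric inequality
\begin{equation}\label{eq:isoW}
P_W(G)\ge c\min\{|G|,A-|G|\}^{\frac{n-2}{n-1}} .
\end{equation}
By reflecting across $\{\alpha=\alpha_1\}$, we see that the sets $\{\alpha>\alpha_1\}$ satisfy a Poincar\'e inequality with a constant independent of small $\alpha_1$.

\begin{lemma}\label{lem:limit}
Let $D$ be large. If $F\subset M_\infty$ has the volume of $\{t<0\}$ and $P(F)\le A$, then $F=\{t<0\}$ or, in the closed case, $F=\{t>0\}$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $D$. On the cylindrical part, let $a(t)$ be the area of the slice of $F$, and let $m=\min\{a,A-a\}$. The total variation of $a$ is at most $A$. By \eqref{eq:isoW} and the coarea formula, $\int m\,dt\le C$.

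Call $t$ \emph{full} if $a(t)>9A/10$, and \emph{empty} if $a(t)<A/10$. The remaining values have total length at most $C$. Since $|F|=AD+O(1)$, the full values have length $D+O(1)$. By the bound on the variation, no empty value lies between two full ones, and no full value lies between two empty ones. After a reflection in the closed case, all full values therefore precede all empty ones. It follows that $-t$ is full and $t$ is empty for all $t\in(0,D-2)$ outside a set of length $C$.

Let $\Pi(t)$ be the perimeter of $F$ outside $[-t,t]\times W$. For almost every $t$ as above,
\[
\Pi(t)\le A-a(-t)+a(t)=m(-t)+m(t).
\]
So \eqref{eq:isoW} gives $-\Pi'(t)\ge c\,\Pi(t)^{(n-2)/(n-1)}$ at these $t$. Since $\Pi\le A$ is nonincreasing, it vanishes at some $t_0\le C$. For large $D$, the set $F$ thus contains $\{t<-t_0\}$ and misses $\{t>t_0\}$. The flux of $\partial_t$ through the boundary of $F$ is then $A\ge P(F)$. So the normal is $\partial_t$ almost everywhere, and $F=\{t<0\}$.
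\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:open} and \ref{thm:closed}]
Take $D$ large, and let $M_j,E_j$ be as in Proposition \ref{prop:constr}. In the open case, (b) shows that $M_j$ has Euclidean volume growth and satisfies the assumptions of Proposition \ref{prop:known}(2). So in both cases isoperimetric sets exist for every volume.

Let $F_j$ be any isoperimetric set with $|F_j|=|E_j|$. We show that $F_j=E_j$ for large $j$, up to passing to the complement in the closed case. This proves both theorems. We may pass to subsequences freely.

\medskip
\emph{Step 1: the sets $F_j$ do not escape.} By (a), (b) and the Bishop--Gromov inequality, unit balls in $M_j$ have volume bounded below uniformly in $j$. Also $P(F_j)\le P(E_j)\to A$. So Proposition \ref{prop:known}(1) applies with uniform constants.

Consider the open case. The density estimates and indecomposability show that $F_j$ has uniformly bounded diameter. Suppose that $F_j\subset\{t>6\}$, and let $a(t)$ be the area of its slices. The function $\varphi_j$ varies by a factor $1+o(1)$ on $F_j$. So $2\sup a\le(1+o(1))P(F_j)\le A+o(1)$. By (b), the metrics $\gamma_j$ satisfy an inequality like \eqref{eq:isoW}, with a constant independent of $j$ and $D$. That inequality is scale invariant, and $\varphi_j\ge1$. So each slice of $F_j$ has perimeter at least $c\,a(t)$. Integrating gives $|F_j|\le C$, with $C$ independent of $D$. This is false for large $D$. Hence $F_j\subset\{t\le t_0\}$ for a fixed $t_0$.

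\medskip
\emph{Step 2: the sets $F_j$ are close to $E_j$.} A subsequence of $F_j$ converges in $L^1_{\rm loc}(M_\infty)$. By (a) no volume is lost, and the limit has perimeter at most $A$. By Lemma \ref{lem:limit}, after taking complements if needed, the set $Z=F_j\triangle E_j$ has volume $o(1)$.

Let $d$ be the signed distance from $\Sigma_j$. The density estimates give $\sup_Z|d|\to0$. Moreover, on compact subsets of $M_\infty$, the boundary $\partial F_j$ is the normal graph over $\Sigma_j$ of a function $u$ that tends to $0$ in $C^1$.

\medskip
\emph{Step 3: the calibration inequality.} Let $X$ be the subcalibration in (e), and fix $\eps>0$. For small $r_1$, the function
\[
\gamma(r)=\min\{1,(r_1/r)^{c^2/8}\}\,\chi(4r/R)
\]
satisfies $r|\gamma'|\le c^2\gamma/8+c\eps r^2/2$. Fix such an $r_1$. In a thin neighborhood of $\Sigma_j$, which contains $\overline Z$ for large $j$, set
\[
Y=\gamma X+(1-\gamma)\nabla d .
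\]
Then $|Y|\le1$, and $Y$ is the unit normal on the regular part of $\Sigma_j$. The Gauss--Green formula and the equality $|F_j|=|E_j|$ give
\begin{equation}\label{eq:GG}
0\ge P(F_j)-P(E_j)=\int_{\partial^*F_j}(1-Y\cdot\nu_{F_j})+\int_Z\sgn(d)\,(\dv Y-H_j).
\end{equation}
The set $\{r=0\}$ does not contribute, since it has codimension $8$ and $Y$ is bounded.

Let $\Sigma^{\rm o}=\Sigma_j\setminus\{r\le r_1/2\}$. Let $Z^{\rm o}$ be the part of $Z$ lying between $\Sigma^{\rm o}$ and the graph of $u$, and let $Z^{\rm i}=Z\setminus Z^{\rm o}$. From now on, constants do not depend on $\eps$, $r_1$ or $j$, provided that $j$ is large in terms of $r_1$.

On $Z^{\rm i}$ we have $r<r_1$ and $Y=X$. So the last integrand in \eqref{eq:GG} is at least $c|d|$ there.

On $Z^{\rm o}$, smooth convergence to the cylinder gives $\Delta d-H_j=o(1)|d|$. There we also have $|\nabla r|\le2$ and $r^2\le\rho^2\le2r^2$. By Definition \ref{def:sub},
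\[
\sgn(d)(\dv Y-H_j)\ge\Big(\frac{c\gamma}{2r^2}-\frac{2|\gamma'|}{cr}-o(1)\Big)|d|\ge\Big(\frac{c\gamma}{4r^2}-2\eps\Big)|d| .
\]
On the graph of $u$ we have $1-Y\cdot\nu_{F_j}\ge\frac12|\nu_{F_j}-Y|^2$ and $|Y-\nabla d|\le C\gamma|u|/r$. Hence
\[
|\nabla u|^2\le C|\nu_{F_j}-\nabla d|^2\le C(1-Y\cdot\nu_{F_j})+C\big(\gamma r^{-2}+o(1)\big)u^2 .
\]
Inserting these three estimates in \eqref{eq:GG}, we find
\begin{equation}\label{eq:final}
\int_{\Sigma^{\rm o}}|\nabla u|^2+\int_{Z^{\rm i}}|d|\le C\eps\int_{\Sigma^{\rm o}}u^2 .
\end{equation}

\medskip
\emph{Step 4: the volume constraint.} The cone $\mathbf C\times\R^\ell$ does not lie in a half-space. So a point of $\Sigma_j$ that is nearest to a point outside $\Sigma_j$ is regular. The Heintze--Karcher inequality then gives $|\{|d|<\varsigma\}|\le C\varsigma$ for $\varsigma\le1$. Thus
\[
|Z^{\rm i}|\le C\varsigma+\varsigma^{-1}\int_{Z^{\rm i}}|d|\qquad\text{for every }\varsigma>0.
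\]
Optimizing in $\varsigma$ and using \eqref{eq:final}, we get $|Z^{\rm i}|^2\le C\eps\int_{\Sigma^{\rm o}}u^2$. Since $|F_j|=|E_j|$,
\[
\Big|\int_{\Sigma^{\rm o}}u\Big|\le|Z^{\rm i}|+o(1)\int_{\Sigma^{\rm o}}|u| .
\]
The hypersurfaces $\Sigma^{\rm o}$ converge smoothly to $W\cap\{\alpha>r_1/2\}$. So they satisfy a uniform Poincar\'e inequality, and
\[
\int_{\Sigma^{\rm o}}u^2\le C\int_{\Sigma^{\rm o}}|\nabla u|^2+C\Big(\int_{\Sigma^{\rm o}}u\Big)^2\le\big(C\eps+o(1)\big)\int_{\Sigma^{\rm o}}u^2 .
\]
For small $\eps$ and large $j$ this forces $u=0$. Then \eqref{eq:final} gives $|Z^{\rm i}|=0$. Hence $F_j=E_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minmax}]
We may assume that $\Sigma'$ has finite area. It is a cycle mod $2$ in $\Sp^n$, so it bounds an open set $E'$ with at most half of the volume, and $P(E')$ is the area of $\Sigma'$. If $E'$ has exactly half of the volume, then $P(E')>P(E)$ by Theorem \ref{thm:closed}.

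Otherwise the $\varsigma$-neighborhood $E''$ of $E'$ has half of the volume, for some $\varsigma>0$. At a point of $\Sigma'$ nearest to a point outside $\overline{E'}$, the tangent cones lie in a half-space, so they are hyperplanes. Such a point is regular, by the finite index assumption and the Schoen--Simon theorem \cite{SS}. Since $\Ric>0$ and $\Sigma'$ is minimal, the Heintze--Karcher inequality gives $P(E')>P(E'')\ge P(E)$.

The statement on the min--max hypersurface follows from the theorem of \cite{Zhou} recalled in the introduction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ant} G. Antonelli, \emph{Isoperimetric problems and lower bounds on curvature}, arXiv:2509.18618.
\bibitem{ANP} G. Antonelli, S. Nardulli, M. Pozzetta, \emph{The isoperimetric problem via direct method in noncompact metric measure spaces with lower Ricci bounds}, ESAIM Control Optim. Calc. Var. 28 (2022); arXiv:2201.03525.
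\bibitem{APP} G. Antonelli, E. Pasqualetto, M. Pozzetta, \emph{Isoperimetric sets in spaces with lower bounds on the Ricci curvature}, Nonlinear Anal. 220 (2022).
\bibitem{APPS} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, \emph{Sharp isoperimetric comparison on non-collapsed spaces with lower Ricci bounds}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025); arXiv:2201.04916.
\bibitem{BH} C. B\"ar, B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).
\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969).
\bibitem{CLS} O. Chodosh, Y. Liokumovich, L. Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022).
\bibitem{CN} T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications}, Geom. Funct. Anal. 23 (2013).
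\bibitem{DPP} G. De Philippis, E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009).
\bibitem{GMT} E. Gonzalez, U. Massari, I. Tamanini, \emph{On the regularity of boundaries of sets minimizing perimeter with a volume constraint}, Indiana Univ. Math. J. 32 (1983).
\bibitem{HS} R. Hardt, L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985).
\bibitem{Jer} D. Jerison, \emph{The two hyperplane conjecture}, arXiv:1809.10759.
\bibitem{Ket} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).
\bibitem{Law} G. Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc. 91 (1991).
\bibitem{Liu} Z. Liu, \emph{On Simon's area-minimizing hypersurfaces with fractal singular sets}, arXiv:2609.31615.
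\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem{MSN1} K. Marshall-Stevens, G. Niu, \emph{Isoperimetry by stretching}, arXiv:2603.12363.
\bibitem{MSN2} K. Marshall-Stevens, G. Niu, \emph{Isoperimetry of singular CMC hypersurfaces}, arXiv:2610.13423.
\bibitem{MN} A. Mondino, S. Nardulli, \emph{Existence of isoperimetric regions in non-compact Riemannian manifolds under Ricci or scalar curvature conditions}, Comm. Anal. Geom. 24 (2016).
\bibitem{Mor} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{Niu} G. Niu, \emph{Existence of singular isoperimetric regions}, arXiv:2302.06910.
\bibitem{Per} G. Perelman, \emph{A complete Riemannian manifold of positive Ricci curvature with Euclidean volume growth and nonunique asymptotic cone}, in Comparison Geometry, MSRI Publ. 30, 1997.
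\bibitem{Poz} M. Pozzetta, \emph{Isoperimetry on manifolds with Ricci bounded below: overview of recent results and methods}, arXiv:2303.11925.
\bibitem{SS} R. Schoen, L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{Sim} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023).
\bibitem{SZ} P. Sternberg, K. Zumbrun, \emph{A singular local minimizer for the volume-constrained minimal surface problem in a nonconvex domain}, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{Wr} D. Wraith, \emph{Deforming Ricci positive metrics}, Tokyo J. Math. 25 (2002).
\bibitem{Zhou} X. Zhou, \emph{Min-max hypersurface in manifold of positive Ricci curvature}, J. Differential Geom. 105 (2017).
\end{thebibliography}

\end{document}
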